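\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hth}{\hat\theta}
\DeclareMathOperator{\Cov}{Cov}

\title{Optimal goodness-of-fit tests from Ripley's $K$-function for Gibbs models with unknown parameters at arbitrary activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
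We prove a functional central limit theorem for the empirical $K$-function of a Gibbs point process with estimated parameters. The $K$-function is centred by its compensator. The theorem then holds for locally stable interactions of finite range at every activity and temperature, also at phase transitions. We construct a goodness-of-fit test that needs no simulation of the model and whose level error is polynomially small, uniformly over parameters and boundary conditions. Against pair potentials, it has power at rate $n^{-1/2}$ in fixed directions and adaptively at rate $(\log n/n)^{s/(2s+1)}$ over $s$-H\"older classes. For $s<1$, no test improves the latter rate, whatever the activity.

\medskip\noindent\textit{Keywords:} Gibbs point processes, Ripley's $K$-function, functional central limit theorem, composite hypothesis, minimax testing
\end{abstract}

\section{Introduction}

The usual way to check a point process model is to compare the empirical $K$-function \citep{ripley} with what the model predicts. For Poisson processes, the Gaussian limit needed for this comparison is due to \citet{heinrich}. \citet{BS} obtained a functional central limit theorem for certain Cox and cluster processes and for Gibbs processes of finite range. Their result has two restrictions. All parameters must be known, and they leave the case of unknown parameters as an open problem. Moreover, the activity $\tau$ and range $R$ of a Gibbs process must satisfy $\tau\kappa_dR^d<1$, where $\kappa_d$ is the volume of the unit ball.

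Both restrictions have since been relaxed. \citet{SBW} allow an estimated intensity function when correlations decay fast. Central limit theorems for Gibbs functionals are known up to a percolation threshold \citep{HOS,HOS2}, and strong spatial mixing is known up to a spectral threshold for repulsive potentials \citep{gobel}. All these results rest on weak dependence, which cannot hold throughout the parameter space. For instance, the area interaction model has parameter values that determine neither the intensity nor the second moment measure \citep{ruelle,dereudre}. A statistician who does not know the parameters cannot rule out such values.

In this paper we remove both restrictions for Gibbs models. The deterministic centring is replaced by the compensator of \citet{BRM}, which is computed from the data and the fitted model. We prove the following.
\begin{itemize}
\item The centred $K$-function with estimated parameters satisfies a functional central limit theorem at every parameter value (Theorem~\ref{thm:fclt}). For the Strauss process, the interaction radius may be unknown as well (Corollary~\ref{cor:radius}).
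\item A test that scans the increments of this function at all scales down to almost $1/n$ has the correct level up to an error $O(n^{-c})$. The bound is uniform over parameters and Gibbs states, stationary or not (Theorem~\ref{thm:level}).
\item The same test detects a misspecified pair potential at the rates known from the Gaussian white noise model (Theorem~\ref{thm:power}). A matching lower bound holds at each individual parameter value (Theorem~\ref{thm:lower}).
\end{itemize}

The closest earlier work is that of \citet{CL}. They prove asymptotic normality, without mixing, for a fixed finite family of the residuals of \citet{BTMH}, and derive $\chi^2$-tests. The finite dimensional part of Theorem~\ref{thm:fclt} is essentially theirs. As far as we know, the functional convergence, the uniform error bound and the results on power and optimality are new.

The idea that conditional centring can replace mixing goes back to \citet{JK} and \citet{CJ}, and the colouring of cells used below to \citet{besag}. We condition on a thin grid of corridors, which makes the blocks in between independent, and apply the smoothing method of \citet{CCK}. The random covariance that results need not converge. Power comes from a quantitative, pathwise form of the theorem of \citet{henderson} that the pair correlation determines the pair potential. The lower bound uses that the correlation function of the conditional intensity is Lipschitz, however strong the dependence is.

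Sections~\ref{sec:K} and~\ref{sec:classes} introduce the statistics and the models. Section~\ref{sec:main} states the limit theorem and Section~\ref{sec:stat} the results on testing. The proofs occupy Sections~\ref{sec:pf1}--\ref{sec:pf4}. Appendix~\ref{app} collects three facts about maxima of random vectors.

\section{The $K$-function}\label{sec:K}

Fix $d\ge1$ and $0\le r_0<R$. Let $W_n=[-\frac12n^{1/d},\frac12n^{1/d}]^d$. We observe a simple point process $X$ in $W_n^+=W_n\oplus B_R(o)$, where $B_R(u)$ is the closed ball around $u$ of radius $R$. For a function $f$ on $(0,R]$, put
\[
N_f(u,X)=\sum_{y\in X,\ 0<|u-y|\le R}f(|u-y|),
\]
and let $\|f\|_q$ be the $L^q$-norm of $x\mapsto f(|x|)$ on $B_R(o)$. For an interval $I=(r_1,r_2]$, we write $N_I=N_{\one_I}$ and $|I|=\kappa_d(r_2^d-r_1^d)$. Thus $|I|$ is the volume of an annulus. We abbreviate $N_r=N_{(0,r]}$ and $N=N_R$.

With $\hat\rho=X(W_n)/n$, the border corrected estimator of $K(r)$ is
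\[
\hat K_n(r)=\frac1{n\hat\rho^2}\sum_{x\in X\cap W_n}N_r(x,X).
\]
Its \emph{compensator} in a model with conditional intensity $\lambda_\theta$ is
\[
C_n(r;\theta)=\frac1{n\hat\rho^2}\int_{W_n}N_r(u,X)\lambda_\theta(u,X)\dd u .
\]
More generally, the \emph{residual} of a function $h$ on a set $A$ is
\[
S_A(h;\theta)=\sum_{x\in X\cap A}h(x,X\setminus\{x\})-\int_Ah(u,X)\lambda_\theta(u,X)\dd u .
\]
We write $S_A(h)$ when the true conditional intensity is used, and we drop $A$ when $A=W_n$. In this notation, $\hat K_n(r)-C_n(r;\theta)=S(N_r;\theta)/(n\hat\rho^2)$. The arguments $(u,X)$ are often omitted in integrals.

\section{Classes of point processes}\label{sec:classes}

\subsection{Gibbs point processes}

We call a measurable function of $(u,X)$ \emph{local} if it is translation invariant and depends on $X$ only through $X\cap B_R(u)$. Fix a constant $\Lambda\ge1$, which may be arbitrarily large.

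\begin{defi}
A local function $\lambda$ with values in $[0,\Lambda]$ is \emph{admissible} if
\[
\lambda(u,X)\lambda(v,X\cup\{u\})=\lambda(v,X)\lambda(u,X\cup\{v\}),
\]
and if $\lambda(o,\emptyset)\ge1/\Lambda$ and $\lambda(o,\{y\})\ge1/\Lambda$ for $r_0<|y|\le R$.
\end{defi}

For $\omega=\{x_1,\dots,x_k\}$, put $\lambda(\omega,X)=\prod_i\lambda(x_i,X\cup\{x_1,\dots,x_{i-1}\})$.

\begin{defi}
$X$ is a \emph{Gibbs process in $W_n^+$} with conditional intensity $\lambda$ if, given $X\setminus W_n^+$, the configuration $X\cap W_n^+$ has density proportional to $\lambda(\cdot,X\setminus W_n^+)$ with respect to the unit rate Poisson process.
\end{defi}

Nothing is assumed about $X\setminus W_n^+$. Hence the definition covers all boundary conditions and all infinite volume Gibbs states. We use the following standard facts, see \citet{dereudre}. The defining property passes to every Borel set $A\subseteq W_n^+$. In particular, the restrictions of $X$ to subsets at mutual distance greater than $R$ are independent given the configuration outside their union. The Georgii--Nguyen--Zessin (GNZ) formula states that
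\begin{equation}\label{gnz}
\E\Big[\sum_{x\in X\cap A}f(x,X\setminus\{x\})\,\Big|\,X\setminus A\Big]=\E\Big[\int_Af\lambda\dd u\,\Big|\,X\setminus A\Big].
\end{equation}
By iteration, the $k$th factorial moment of $X(A)$ is at most $(\Lambda|A|)^k$. Therefore
\begin{equation}\label{expmom}
\E e^{\kappa X(A)}\le\exp\big(\Lambda|A|(e^\kappa-1)\big),\qquad\kappa>0 .
\end{equation}

\subsection{Parametric models}

We consider log-linear models $\lambda_\theta=\lambda^0\exp(\theta\cdot t)$, $\theta\in\R^p$. The true parameter lies in a compact set $\Theta$, whose closed $1$-neighbourhood is denoted by $\Theta^+$. We make two assumptions.
\begin{itemize}
\item[{\bf(L)}] The functions $\lambda^0$ and $t$ are local, $0\le\lambda^0\le\Lambda$ and $|t|\le\Lambda(1+N)$. For $\theta\in\Theta$, the function $\lambda_\theta$ is admissible.
\item[{\bf(I)}] If $v\cdot t(o,\omega)=0$ for Poisson-almost all $\omega\subset B_R(o)$ with $\lambda_\theta(\omega\cup\{o\},\emptyset)>0$, then $v=0$.
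\end{itemize}
Condition {\bf(I)} expresses identifiability and does not depend on $\theta$. Neither condition restricts the size of the activity. They hold for the area interaction model and for the following class, which contains the Strauss, hard core and multiscale models.

In a \emph{pairwise model}, $\lambda^0(u,X)$ is the indicator that all distances in $(X\cap B_R(u))\cup\{u\}$ exceed $r_0$, and
\[
\lambda_\theta=\lambda^0\exp(\theta_1-N_{\phi_\theta}),\qquad\phi_\theta=\theta_2\psi_2+\dots+\theta_p\psi_p .
\]
Here the $\psi_j$ are bounded, vanish on $(0,r_0]$ and are linearly independent in $L^2$. If $r_0=0$, we require $\phi_\theta\ge0$ for $\theta\in\Theta$.

The parameter is estimated by the maximizer $\hth$ over $\R^p$ of the log pseudo-likelihood
\[
\theta\mapsto\sum_{x\in X\cap W_n}\theta\cdot t(x,X\setminus\{x\})-\int_{W_n}\lambda_\theta\dd u .
\]
This function is concave with gradient $S(t;\theta)$ and Hessian $-nH_n(\theta)$, where
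\[
H_n(\theta)=\frac1n\int_{W_n}tt^\top\lambda_\theta\dd u .
\]
We also put $D_n(I;\theta)=\frac1n\int_{W_n}N_I\,t\,\lambda_\theta\dd u$. The argument $\theta$ is dropped at the true parameter.

\section{Main results}\label{sec:main}

For a local function $h$, let $\Gamma h(X)$ be the change in $S_{B_R(o)}(h)$ when a point at the origin is added to $X$. In the next theorem, local functions inside expectations are evaluated at $(o,X)$.

\begin{thm}\label{thm:fclt}
Assume {\bf(L)} and {\bf(I)}. Let $\theta\in\Theta$, and let $X$ be any stationary ergodic Gibbs process with conditional intensity $\lambda_\theta$. Denote its intensity by $\rho$. Then
\[
\big\{\sqrt n\big(\hat K_n(r)-C_n(r;\hth)\big)\big\}_{r\in[0,R]}
\]
converges in distribution in the Skorokhod space to a continuous centred Gaussian process with covariance
\begin{equation}\label{cov}
\rho^{-4}\,\E[h_r\,\lambda_\theta\,\Gamma h_{r'}],\qquad h_r=N_r-t\cdot\E[tt^\top\lambda_\theta]^{-1}\E[N_r\,t\,\lambda_\theta].
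\end{equation}
\end{thm}

Formula \eqref{cov} is a compact form of the covariance of innovations studied by \citet{CR}. For a Poisson process of unknown intensity, $h_r=N_r-\rho\kappa_dr^d$ and $\Gamma h_r=2h_r$. The covariance is then $2\kappa_d\min(r,r')^d/\rho^2$, which is the Brownian limit of \citet{heinrich}.

\subsection{Unknown interaction radius and other summary statistics}

The interaction radius is not a log-linear parameter. Its maximum likelihood estimator is consistent by \citet{DL}. We show that pseudo-likelihood locates it so precisely that estimating it has no asymptotic effect.

Consider the Strauss model $\lambda_{\theta,r}=\exp(\theta_1-\theta_2N_r)$ with $r_0=0$. Let $(\theta,r)$ range over $\Theta\times[r_-,r_+]$, where $\Theta\subset\R\times(0,\infty)$ is compact and $0<r_-<r_+<R$. Let $(\tilde\theta,\hat r)$ be a point of this set at which the log pseudo-likelihood is within $1$ of its supremum over the set.

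\begin{cor}\label{cor:radius}
For all $\eps,D>0$, we have $\P(|\hat r-r|>n^{\eps-1})=O(n^{-D})$. Theorem~\ref{thm:fclt} and Theorem~\ref{thm:level} below remain valid, with the same limit, when all statistics are computed in the model with radius $\hat r$.
\end{cor}

\begin{rem}
Theorems~\ref{thm:fclt} and~\ref{thm:level} also hold for the nearest neighbour function, that is, with $N_I$ replaced by $\one\{\operatorname{dist}(u,X)\in I\}$. Indeed, this function is integer valued, additive in $I$, bounded by $N_I$, and equal to $N_I$ when $N=1$. The proofs use nothing else.
\end{rem}

\section{Statistics}\label{sec:stat}

\subsection{Goodness-of-fit tests}

The limit in Theorem~\ref{thm:fclt} depends on the Gibbs state and not only on $\theta$. We therefore calibrate the test from the observed pattern.

Fix $b\in(0,1/2)$. Divide $W_n$ into $\lceil n^{(1-b)/d}\rceil^d$ congruent cubes $U$, called \emph{blocks}. Their volume is $\ell\asymp n^b$. For each $k\ge0$ with $2^k\le n^{1-b}$, divide $(r_0,R]$ into $2^k$ intervals $I$ with equal values of $|I|$. These intervals have \emph{level} $k(I)=k$, and $\I_n$ denotes the set of all of them. For $x\in\R^{\I_n}$, put
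\[
\|x\|=\max_{I\in\I_n}\frac{|x_I|}{\sqrt{k(I)+1}} .
\]
Weighting by scale is in the spirit of \citet{DS}. The test statistic is the norm of the standardized increments of the centred $K$-function,
\[
T_n=\Big\|\Big(\frac{S(N_I;\hth)}{\sqrt{n|I|}}\Big)_{I}\Big\| .
\]
Let $\xi_U$ be independent standard normal variables, independent of $X$, and set
\[
\hat a_I=H_n(\hth)^{-1}D_n(I;\hth),\qquad\hat y_{U,I}=\frac{S_U(N_I-\hat a_I\cdot t;\hth)}{\sqrt{n|I|}},\qquad T_n^*=\Big\|\sum_U\xi_U\hat y_U\Big\| .
\]
The $p$-value is $\pi_n=\P(T_n^*\ge T_n\mid X)$. We put $\pi_n=0$ unless $\hth$ exists and lies in $\Theta^+$ and $H_n(\hth)$ is invertible. Computing $\pi_n$ requires only Gaussian random numbers.

\begin{thm}\label{thm:level}
Assume {\bf(L)} and {\bf(I)}. There are $c,C>0$ such that
\[
\sup_{0<\alpha<1}|\P(\pi_n\le\alpha)-\alpha|\le Cn^{-c}
\]
for all $n$, all $\theta\in\Theta$ and all Gibbs processes in $W_n^+$ with conditional intensity $\lambda_\theta$.
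\end{thm}

\subsection{Power and optimality}

Consider a pairwise model. Fix $s\in(0,1]$ and a partition of $(r_0,R]$ into finitely many non-degenerate intervals, called pieces. We say that $f$ has \emph{H\"older constant} $L$ if $|f(r)-f(r')|\le L|r^d-r'^d|^s$ whenever $r$ and $r'$ lie in the same piece. We assume that the $\psi_j$ have finite H\"older constants.

An \emph{alternative} is a Gibbs process in $W_n^+$ with an admissible conditional intensity $\lambda^*=z\lambda^0\exp(-N_{\phi^*})$, where $\phi^*$ vanishes on $(0,r_0]$. Admissibility bounds $\log z$ and $\phi^*$. Let $\Pi$ be the $L^2$-projection onto the span of the $\psi_j$. The departure from the model is measured by
\[
g=\phi^*-\Pi\phi^*,\qquad\eps=\sup|g| .
\]

\begin{thm}\label{thm:power}
For all $\alpha,\eta\in(0,1)$ there are $A$ and $n_0$ with the following property. Consider an alternative for which $g$ has H\"older constant $L>0$, and put $w=\min\{1,(\eps/L)^{1/s}\}$. If $n\ge n_0$,
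\begin{equation}\label{sep}
n\eps^2w\ge A\log(e/w)\qquad\text{and}\qquad w\ge n^{b-1}\log^2n,
\end{equation}
then $\P(\pi_n\le\alpha)\ge1-\eta$.
\end{thm}

Two cases are of particular interest. If $\phi^*=\phi_\theta+a\psi/\sqrt n$ for a fixed H\"older function $\psi$ outside the model, then $w$ is constant and \eqref{sep} holds for large $a$. If $L$ is bounded and $b<2s/(2s+1)$, then \eqref{sep} holds as soon as $\eps$ exceeds a large multiple of $(\log n/n)^{s/(2s+1)}$. The test uses neither $s$ nor $L$.

One might expect that a phase transition amplifies small changes in the potential and so permits a faster rate. The next theorem shows that this is not the case.

\begin{thm}\label{thm:lower}
Let $s<1$, and let the $\psi_j$ be of bounded variation. Take any $\theta\in\Theta$, assuming $\|\phi_\theta\|_1>0$ if $r_0=0$. Let $P_0$ be the law of the Gibbs process in $W_n^+$ with conditional intensity $\lambda_\theta$ and empty boundary condition. There are $a,L>0$ and, for all large $n$, alternatives $P_1,\dots,P_J$ such that the following holds. They are admissible with a constant independent of $n$, their functions $g$ have H\"older constant $L$ and satisfy
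\[
\sup|g|\ge a(\log n/n)^{s/(2s+1)},
\]
and the total variation distance between $P_0$ and $J^{-1}\sum_{j=1}^JP_j$ tends to zero.
\end{thm}

Hence any test of level $\alpha$, even one that knows $\theta$, has power at most $\alpha+o(1)$ against one of these alternatives.

\subsection{Discussion}

The results concern Gibbs models, and the Cox processes of \citet{BS} are not covered. We make no claim about deterministic centring beyond the weakly dependent regime. The exponent $c$ in Theorem~\ref{thm:level} has not been optimized, and we have not studied the test by simulation.

\section{Proof of Theorem~\ref{thm:fclt}}\label{sec:pf1}

In all proofs $n$ is large. Constants and estimates are uniform over $\theta\in\Theta$, over the Gibbs process and over all indices. An event holds \emph{with high probability} (w.h.p.) if its complement has probability $O(n^{-D})$ for every $D$. We write $Z\prec a$ if $|Z|\le n^\eps a$ w.h.p.\ for every $\eps>0$. This follows if the $L^q(\P)$-norms satisfy $\|Z\|_q\le C_qa$ for all $q$, and it is preserved by maxima over polynomially many indices. Conversely, suppose that $a\ge n^{-C}$ and $\|Z\|_q\le C_qn^C$ for all $q$. Then $Z\prec a$ implies $\|Z\|_q\le C_{q,\eps}n^\eps a$, so the bound passes to conditional moments of $Z$.

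Divide each block into congruent cubes $Q$, called \emph{cells}, with side length in $(R,2R]$. The \emph{core} $U^\circ$ of a block is the union of its cells that do not touch $\partial U$. The cores miss a fraction $O(\ell^{-1/d})$ of $W_n$. Let $\G$ be generated by the configuration outside all cores. Given $\G$, the configurations $X\cap U^\circ$ are independent, and $X\cap(U\oplus B_R(o))$ is a function of $X\cap U^\circ$.

Fix $\kappa$ so large that $(1+N+|t|)^3\lambda_{\theta'}\le e^{\kappa(1+N)}$ for all $\theta'\in\Theta^+$. Put
\[
M_Q=\exp\big((\kappa+1)(1+X(Q\oplus B_R(o)))\big),\qquad M=\frac1n\sum_QM_Q .
\]
By \eqref{expmom}, all moments of $M_Q$ and $M$ are bounded. The proof rests on three lemmas. The first two allow any admissible $\lambda$.

\begin{lem}\label{lem:mom}
Let $h$ be local. Suppose that $|h|\le N_I$ and put $\mu=|I|$, or suppose that $|h|\le C(1+N)$ and put $\mu=1$. Then:
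\begin{enumerate}
\item[(i)] $\int_Q|h|e^{\kappa(1+N)}\dd u\le C\mu M_Q$.
\item[(ii)] $\E[S_{U^\circ}(h)\mid\G]=0$ and $\E[S_{U^\circ}(h)^2\mid\G]\le C\mu\sum_{Q\subset U}\E[M_Q\mid\G]$.
\item[(iii)] If $A_1,\dots,A_m$ are disjoint unions of cells with union $A$, then for $q\ge2$,
\[
\|S_A(h)\|_q+\Big\|\Big(\sum_iS_{A_i}(h)^2\Big)^{1/2}\Big\|_q\le C_q\big(1+\sqrt{\mu|A|}\big).
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:pat}
There is $c>0$ such that, w.h.p.,
\begin{equation}\label{iso}
\int_{W_n}\one\{N=0\}\dd u\ge cn\quad\text{and}\quad\int_{W_n}\one\{N=1\}N_f\dd u\ge cn\|f\|_1\ \text{ for all }f\ge0 .
\end{equation}
If $\lambda=\lambda_\theta$, then also w.h.p.\ all eigenvalues of $H_n(\theta')$, $\theta'\in\Theta^+$, are at least $c$.
\end{lem}

\begin{lem}\label{lem:exp}
Let $\lambda=\lambda_\theta$. Then $\hth$ exists w.h.p., $|\hth-\theta|\prec n^{-1/2}$, and
\[
\sup_{I\subseteq(0,R]}|I|^{-1}\big|S(N_I;\hth)-S(N_I)+D_n(I)\cdot H_n^{-1}S(t)\big|\prec1 .
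\]
\end{lem}

We deduce the theorem now and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:fclt}]
By the ergodic theorem, $\hat\rho$, $H_n$ and $D_n((0,r])$ converge in $L^1$ to their means. By Lemma~\ref{lem:pat} and \eqref{gnz}, the first limit is positive and the second is invertible. The third convergence is uniform in $r$ in probability, because $|D_n(I)|\le C|I|M$. By Lemma~\ref{lem:exp}, it suffices to show joint convergence of $Z_n(r)=S(N_r)/\sqrt n$ and $S(t)/\sqrt n$.

Let $h$ be a linear combination of functions $N_r$ and coordinates of $t$. Lemma~\ref{lem:mom}(iii) gives
\[
S(h)=\sum_US_{U^\circ}(h)+o_\P(\sqrt n),\qquad n^{-2}\sum_U\E S_{U^\circ}(h)^4\le C\ell/n\to0 .
\]
Given $\G$, the summands are independent and centred. By \eqref{gnz},
\[
\E[S_{U^\circ}(h)F(X)\mid\G]=\E\Big[\int_{U^\circ}h\lambda_\theta\,\big(F(X\cup\{u\})-F(X)\big)\dd u\,\Big|\,\G\Big].
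\]
Take $F=S_{U^\circ}(h)$. The increment equals $\Gamma h(X-u)$ if $B_R(u)\subset U^\circ$, and it is always bounded by a polynomial in $X(B_{2R}(u))$. Hence
\[
\frac1n\sum_U\E[S_{U^\circ}(h)^2\mid\G]=\E\Big[\frac1n\int_{W_n}h\lambda_\theta\,\Gamma h(X-u)\dd u\,\Big|\,\G\Big]+o(1)
\]
in $L^1$. The average on the right converges in $L^1$ to the constant $\E[h\lambda_\theta\Gamma h]$, and so does its conditional expectation. Lyapunov's theorem, applied conditionally on $\G$, shows that $S(h)/\sqrt n$ is asymptotically normal with this variance. The same computation with two functions identifies the covariances.

For tightness, use the variable $\kappa_dr^d$ and a regular grid of mesh $\asymp n^{-3/4}$. For grid intervals $I$ and their unions, Lemma~\ref{lem:mom}(iii) gives $\E S(N_I)^4\le Cn^2|I|^2$. By Kolmogorov's criterion, the linear interpolations of $Z_n$ are tight in $C[0,R]$. Both terms of $S(N_r)$ are monotone in $r$. Therefore the oscillation of $\sqrt nZ_n$ on a grid interval $I$ is at most
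\[
|S(N_I)|+2\int_{W_n}N_I\lambda_\theta\dd u\prec n^{1/4}.
\]
So $Z_n$ is uniformly close to its interpolation, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Let $n_Q=X(Q\oplus B_R(o))$. Then $N\le n_Q$ on $Q$ and $\int_Q|h|\dd u\le C\mu(1+n_Q)$, which gives (i).

The sum $\sigma=\sum_{x\in X\cap Q}|h(x,X\setminus\{x\})|$ is at most $C(1+n_Q)^2$. Hence $\sigma^q\le C_q\sigma(1+n_Q)^{2q-2}$. Applying \eqref{gnz} to the right hand side, we obtain
\begin{equation}\label{cell}
\E[S_Q(h)\mid X\setminus Q]=0,\qquad\E[|S_Q(h)|^q\mid X\setminus Q]\le C_q\mu\,\E[M_Q\mid X\setminus Q].
\end{equation}
If $Q$ and $Q'$ do not touch, then $S_{Q'}(h)$ is a function of $X\setminus Q$. Thus the residuals of non-touching cells in a core are orthogonal given $\G$, and (ii) follows from \eqref{cell}.

For (iii), colour the cells with $2^d$ colours so that touching cells differ. Given the configuration outside the cells of one colour, the residuals of these cells are independent and centred. Rosenthal's inequality and \eqref{cell} give, for any signs $e_Q=\pm1$,
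\[
\Big\|\sum_{Q\subset A}e_QS_Q(h)\Big\|_q\le C_q\big((\mu|A|)^{1/2}+(\mu|A|)^{1/q}\big).
\]
This bounds the first term. The second follows since $\sum_iS_{A_i}(h)^2$ is the average of $(\sum_ie_iS_{A_i}(h))^2$ over all signs $e_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pat}]
Choose $\asymp n$ disjoint balls $A=B_{4R}(x)$ in $W_n$. Given $X\setminus A$, the partition function in $A$ is at most $e^{\Lambda|A|}$, and points in $B_{2R}(x)$ do not interact with $X\setminus A$. So, for $F\ge0$,
\begin{equation}\label{fe}
\E[F(X\cap A)\mid X\setminus A]\ge e^{-\Lambda|A|}\sum_{k\ge0}\frac1{k!}\int_{B_{2R}(x)^k}F(\omega)\lambda(\omega,\emptyset)\dd\omega .
\end{equation}
In particular, two events have conditional probability bounded below: that $A$ is empty, and that $A$ contains a single point $y$, which lies in $B_R(x)$. By Azuma's inequality, each event occurs in at least $c'n$ balls w.h.p. In the second case $N=1$ on $B_R(y)$, apart from the centre, and \eqref{iso} follows.

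Next, consider the bounded matrix $F=\int_{B_R(x)}tt^\top\lambda^0\one\{N\le k_0\}\dd u$. By {\bf(I)} and \eqref{fe}, its conditional mean is uniformly positive definite if $k_0$ is large. Apply Azuma's inequality to each entry, and note that $\lambda_{\theta'}\ge c\lambda^0$ on $\{N\le k_0\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
At $\theta$, the gradient of the log pseudo-likelihood is $S(t)\prec\sqrt n$. By Lemma~\ref{lem:pat}, its Hessian is w.h.p.\ at most $-cn$ on $B_1(\theta)$. Concavity gives the first two claims. For $h$ as in Lemma~\ref{lem:mom}, Taylor's formula and part (i) of that lemma yield
\[
\Big|S(h;\hth)-S(h)+(\hth-\theta)\cdot\int_{W_n}h\,t\,\lambda_\theta\dd u\Big|\le C\mu nM|\hth-\theta|^2 .
\]
Since $S(t;\hth)=0$, the choice $h=t$ gives $|n(\hth-\theta)-H_n^{-1}S(t)|\prec1$. Now take $h=N_I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:level}}\label{sec:pf2}

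Put $\gamma=b/(2d)$. Recall that $|I|\ge cn^{b-1}$ for $I\in\I_n$, and note that $\ell/n\le Cn^{-b}$. The following proposition reduces both $T_n$ and $T_n^*$ to the same conditionally independent vectors.

\begin{prop}\label{prop:red}
There are $\G$-measurable vectors $a_I$, $I\in\I_n$, with $\|a_I\|_q\le C_q|I|$, such that
\[
y_{U,I}=\frac{S_{U^\circ}(N_I-a_I\cdot t)}{\sqrt{n|I|}},\qquad\Sigma=\sum_U\Cov(y_U\mid\G),\qquad\hat\Sigma=\sum_U\hat y_U\hat y_U^\top
\]
have the following properties.
\begin{enumerate}
\item[(i)] $S(N_I;\hth)/\sqrt{n|I|}-\sum_Uy_{U,I}\prec n^{-\gamma}$.
\item[(ii)] $\hat\Sigma_{II'}-\Sigma_{II'}\prec n^{-\gamma}$.
\item[(iii)] If $I$ has the highest level, then $\Sigma_{II}\ge c$ w.h.p.
\end{enumerate}
\end{prop}

By Lemma~\ref{lem:mom}, the bound on $a_I$ implies
\begin{equation}\label{ybounds}
y_{U,I}\prec n^{-b/2},\qquad\sum_Uy_{U,I}^2\prec1,\qquad\E[y_{U,I}^2\mid\G]\prec\ell/n .
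\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Given $\G$, the vectors $y_U$ are independent and centred. Let $F$ be the distribution function of $\|Y\|$, where $Y\sim N(0,\Sigma)$. It is random but $\G$-measurable. We apply Lemma~\ref{lem:gauss} to the coordinates divided by $\sqrt{k(I)+1}$, with $J=\#\I_n\le2n$ and $\beta=n^{\gamma/4}$.

By \eqref{ybounds}, we have $\E[|y_{U,I}|^3\mid\G]\prec n^{-b/2}\ell/n$, and the same holds for Gaussian vectors with the same covariances. For both, the truncated moments in Lemma~\ref{lem:gauss}(a) are $\prec n^{-D}$ for every $D$. There are $n/\ell$ blocks, and $\beta^3n^{-b/2}\le n^{-\gamma/4}$. Lemma~\ref{lem:gauss}(a) and Proposition~\ref{prop:red}(i) therefore show that the law of $T_n$ given $\G$ is w.h.p.\ within L\'evy distance $n^{-\gamma/5}$ of $F$. By Lemma~\ref{lem:gauss}(b) and Proposition~\ref{prop:red}(ii), so is the law of $T_n^*$ given $X$.

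By Proposition~\ref{prop:red}(iii), w.h.p.\ $F$ is continuous and one rescaled coordinate has variance at least $c/\log n$. Lemma~\ref{lem:gauss}(c) with $x=\log n$ then turns both L\'evy bounds into Kolmogorov bounds $n^{-\gamma/11}$. The first bound says that, given $\G$, the variable $1-F(T_n)$ is uniform up to an error $n^{-\gamma/11}$. The second says that $|\pi_n-(1-F(T_n))|\le n^{-\gamma/11}$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
If the variables $Z_U$ are independent given $\G$, then symmetrization and Khintchine's inequality give
\begin{equation}\label{sym}
\Big\|\sum_U\big(Z_U-\E[Z_U\mid\G]\big)\Big\|_q\le C_q\Big\|\Big(\sum_UZ_U^2\Big)^{1/2}\Big\|_q .
\end{equation}
Apply this to the contributions of the blocks to $H_n$ and $D_n(I)$. By Lemma~\ref{lem:mom}(i),
\[
H_n-\E[H_n\mid\G]\prec\sqrt{\ell/n},\qquad D_n(I)-\E[D_n(I)\mid\G]\prec|I|\sqrt{\ell/n}.
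\]
By Lemma~\ref{lem:pat}, the eigenvalues of $\E[H_n\mid\G]$ are w.h.p.\ at least $c/2$. Put $a_I=\E[H_n\mid\G]^{-1}\E[D_n(I)\mid\G]$ on this event and $a_I=0$ otherwise. Then $|a_I|\le C|I|\E[M\mid\G]$. Since $|\hth-\theta|\prec n^{-1/2}$,
\begin{equation}\label{aI}
|H_n^{-1}D_n(I)-a_I|+|\hat a_I-a_I|\prec|I|\sqrt{\ell/n}.
\end{equation}

(i) By Lemma~\ref{lem:exp} and \eqref{aI}, $S(N_I;\hth)-S(N_I-a_I\cdot t)\prec|I|\sqrt\ell$. By Lemma~\ref{lem:mom}(iii), the part of $S(N_I-a_I\cdot t)$ outside the cores is $\prec1+(n|I|\ell^{-1/d})^{1/2}$. Dividing by $\sqrt{n|I|}$ gives the claim.

(ii) The difference $\sqrt{n|I|}\,(\hat y_{U,I}-y_{U,I})$ is the sum of the three terms
\[
\int_U(N_I-\hat a_I\cdot t)(\lambda_\theta-\lambda_{\hth})\dd u,\qquad(a_I-\hat a_I)\cdot S_U(t),\qquad S_{U\setminus U^\circ}(N_I-a_I\cdot t).
\]
By Lemma~\ref{lem:mom} and \eqref{aI}, their squares summed over $U$ are $\prec\ell|I|^2$, $\prec\ell|I|^2$ and $\prec1+n|I|\ell^{-1/d}$, respectively. Thus $\sum_U(\hat y_{U,I}-y_{U,I})^2\prec n^{-2\gamma}$. The Cauchy--Schwarz inequality and \eqref{ybounds} give
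\[
\hat\Sigma_{II'}-\sum_Uy_{U,I}y_{U,I'}\prec n^{-\gamma}.
\]
By \eqref{sym} and \eqref{ybounds}, the last sum differs from $\Sigma_{II'}$ by $\prec n^{-b/2}$.

(iii) Here $|I|\asymp n^{b-1}$. Write $S_U(N_I)=m_U-\int_UN_I\lambda_\theta\dd u$, where $m_U\ge0$ is an integer. The integral is $\prec\ell|I|\asymp n^{2b-1}$. Hence w.h.p.\ $S_U(N_I)^2\ge m_U/4$ for all $U$. Moreover, by \eqref{iso} and Lemma~\ref{lem:mom}(iii), w.h.p.
\[
\sum_Um_U=S(N_I)+\int_{W_n}N_I\lambda_\theta\dd u\ge cn|I| .
\]
Finally, $\sum_U(y_{U,I}-S_U(N_I)/\sqrt{n|I|})^2\prec n^{-2\gamma}+|I|$. So $\sum_Uy_{U,I}^2$ is w.h.p.\ bounded below, and so is $\Sigma_{II}$.
\end{proof}

We record a consequence for the next section. If $Y$ is a centred Gaussian vector with variances at most $\sigma^2$, then
\begin{equation}\label{tail}
\P(\|Y\|>x\sigma)\le\sum_{k\ge0}2^{k+1}e^{-x^2(k+1)/2},
\end{equation}
which tends to zero as $x\to\infty$. The proofs above also apply to a model with $p=0$, consisting of one admissible $\lambda$. In that case $\Sigma_{II}\le C\,\E[M\mid\G]$ by Lemma~\ref{lem:mom}(ii). Therefore
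\begin{equation}\label{noise}
\Big\|\Big(\frac{S(N_I)}{\sqrt{n|I|}}\Big)_I\Big\|=O_\P(1),\qquad\max_{I\in\I_n}\frac1{n|I|}\sum_US_U(N_I)^2=O_\P(1),
\end{equation}
uniformly over all admissible $\lambda$.

\section{Proofs of Theorems~\ref{thm:power} and~\ref{thm:lower}}\label{sec:pf3}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Residuals without a parameter now refer to $\lambda^*$. We enlarge $\kappa$ so that it also serves for $\lambda^*$.

Let $\kappa_1,\kappa_2\in(0,1)$ be small constants to be chosen. Let $k$ be minimal with $2^{-k}\le\kappa_2w$. By \eqref{sep}, the intervals of level $k$ belong to $\I_n$ for large $n$. Within a piece, $g$ oscillates by at most $C\kappa_2^s\eps$ over any three consecutive ones. So, for small $\kappa_2$, there is an interval $I_*$ of level $k$ on which $g$ has constant sign and $|g|\ge\eps/2$. Put
\[
\Xi=\frac1n\int_{W_n}\sum_{y\ne y'\in X}\one\{|u-y|\in I_*\}\,|g(|u-y'|)|\,e^{\kappa(1+N)}\dd u,
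\]
where $g=0$ outside $(r_0,R]$. Two applications of \eqref{gnz} give $\E\Xi\le C|I_*|\|g\|_2$.

For a large constant $K$, independent of $\kappa_1$ and $\kappa_2$, the following event has probability at least $1-\eta$. The inequalities \eqref{iso} hold, $\Xi\le K|I_*|\|g\|_2$, and $K$ bounds the two variables in \eqref{noise} as well as
\[
M,\qquad\frac1n\sum_QM_Q^2,\qquad\frac{|S(1)|}{\sqrt n},\qquad\frac1n\sum_U|S_U(t)|^2 .
\]
We work on this event and let constants depend on $K$. We may assume that $\hth\in\Theta^+$, since otherwise $\pi_n=0$.

Put $\delta_0=\log z-\hth_1$, $\delta=\phi_{\hth}-\phi^*$ and $\Delta=\delta_0+N_\delta$, so that $\lambda^*=\lambda_{\hth}e^\Delta$. Let $m^2=\delta_0^2+\|\delta\|_2^2$ and $\bar\eps=\eps+m$. By orthogonality, $\|g\|_2\le m$, and $\delta+g$ is a combination of the $\psi_j$ with coefficients $O(m)$. In particular, $|\delta_0|+\sup|\delta|\le C\bar\eps$. Define
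\[
\nu_0=\frac1n\int_{W_n}(\lambda^*-\lambda_{\hth})\dd u,\qquad\nu(f)=\frac1n\int_{W_n}N_f(\lambda^*-\lambda_{\hth})\dd u .
\]
Integrating around each point, as in Lemma~\ref{lem:mom}(i), gives $|\nu(f)|\le C\bar\eps\|f\|_1$. The function $\Delta(\lambda^*-\lambda_{\hth})$ is non-negative. It is at least $c\Delta^2$ where $N=0$, and also where $N=1$ with the neighbour at distance greater than $r_0$. Hence \eqref{iso} yields
\begin{equation}\label{coer}
\delta_0\nu_0+\nu(\delta)=\frac1n\int_{W_n}\Delta(\lambda^*-\lambda_{\hth})\dd u\ge cm^2 .
\end{equation}
We claim that, for suitable $\kappa_1$ and $\kappa_2$,
\begin{equation}\label{signal}
\Omega:=|\nu_0|+\max_{k(I)=k}\frac{|\nu(\one_I)|}{|I|}\ge c\bar\eps .
\end{equation}

Suppose first that $m\le\kappa_1\eps$. For small $\kappa_1$, the function $\delta$ has constant sign on $I_*$ and $|\delta|\ge\eps/4$ there. In $\nu(\one_{I_*})$, each point $y$ with $|u-y|\in I_*$ contributes $\lambda_{\hth}(e^\Delta-1)$. This differs from $\lambda_{\hth}(e^{\delta(|u-y|)}-1)$ by at most
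\[
C\Big(m+\sum_{y'\ne y}|g(|u-y'|)|\Big)e^{\kappa(1+N)} .
\]
The latter contributions all have the same sign, so we may keep only those $u$ with $N=1$. By \eqref{iso},
\[
|\nu(\one_{I_*})|\ge c\eps|I_*|-Cm|I_*|-C\Xi\ge(c-C\kappa_1)\eps|I_*| .
\]
We fix $\kappa_1$ so small that this gives \eqref{signal}.

Suppose next that $m>\kappa_1\eps$, so that $m\ge\kappa_1\bar\eps/2$. Let $\bar\delta$ be a step function which equals some value of $\delta$ on each interval of level $k$. Only boundedly many of these intervals meet two pieces, so $\|\delta-\bar\delta\|_1\le C\kappa_2^s\bar\eps$. By \eqref{coer},
\[
c\kappa_1^2\bar\eps^2\le\delta_0\nu_0+\nu(\bar\delta)+\nu(\delta-\bar\delta)\le C\bar\eps\,\Omega+C\kappa_2^s\bar\eps^2 .
\]
Choosing $\kappa_2$ small proves \eqref{signal}.

The score equation for $\theta_1$ reads $S(1)+n\nu_0=0$. Hence $|\nu_0|\le K/\sqrt n\le K\eps/\sqrt A$, and for large $A$ we may drop $\nu_0$ from \eqref{signal}. Since $S(N_I;\hth)=S(N_I)+n\nu(\one_I)$,
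\begin{equation}\label{Tlow}
T_n\ge c\,\bar\eps\sqrt{nw/\log(e/w)}-K .
\end{equation}

It remains to bound the critical value. By \eqref{iso} and linear independence of the $\psi_j$, the eigenvalues of $H_n(\hth)$ are bounded below. Thus $|\hat a_I|\le C|I|$. Replacing $\lambda^*$ by $\lambda_{\hth}$ changes $S_U(N_I-\hat a_I\cdot t)$ by at most $C\bar\eps|I|\sum_{Q\subset U}M_Q$. Therefore $\hat\Sigma_{II}\le C(1+\ell\bar\eps^2)$ for all $I\in\I_n$. By \eqref{tail}, we have $\pi_n\le\alpha$ as soon as $T_n\ge C_\alpha(1+\sqrt\ell\,\bar\eps)$. This follows from \eqref{Tlow} for large $A$ and $n$. Indeed, by \eqref{sep}, the quantity $\bar\eps\sqrt{nw/\log(e/w)}$ is at least $\sqrt A$ and also at least $c\sqrt{\ell\log n}\,\bar\eps$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the second moment method, see \citet{IS}. Let $q=e^{-\phi_\theta}$ on $(r_0,R]$, with $q=0$ on $[0,r_0]$ and $q=1$ beyond $R$. Choose a compact interval in the interior of one piece. If $r_0=0$, choose it so that $q\le1-c$ on it.

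Put $\eps=a'(\log n/n)^{s/(2s+1)}$ and $w=\eps^{1/s}$. Fix a non-zero odd Lipschitz function $\chi$ supported in $[-1,1]$. Choose $J\asymp1/w$ functions
\[
\chi_j(r)=\eps\,\chi\big((r^d-v_j)/w\big)
\]
with disjoint supports in the chosen interval. Let $P_j$ have activity $e^{\theta_1}$, interaction function $q-\chi_j$ and empty boundary condition. These models are uniformly admissible, because they have a hard core or an interaction function bounded by $1$. The potential changes by $f_j=-\log(1-\chi_j/q)$. This function has a bounded H\"older constant, and $\sup|f_j|\asymp\eps$, while $\sup|\Pi f_j|=O(\eps w)$. So $g=f_j-\Pi f_j$ has the stated properties.

Let $Z(\zeta)$ be the partition function in $W_n^+$ for the interaction function $q-\zeta$. The likelihood ratios $L_j=\mathrm dP_j/\mathrm dP_0$ satisfy
\[
\E_0[L_iL_j]=\frac{Z(\chi_i+\chi_j-\chi_i\chi_j/q)\,Z(0)}{Z(\chi_i)Z(\chi_j)} .
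\]
Let $\zeta$ be one of the three non-zero arguments on the right, and let $\tau\in[0,1]$. Denote by $\E_\tau$ and $\lambda^\tau$ the expectation and conditional intensity for $q-\tau\zeta$, where $\lambda^\tau$ is set to zero outside $W_n^+$. Differentiating the series for $Z$ term by term gives
\[
\frac{\mathrm d}{\mathrm d\tau}\log Z(\tau\zeta)=-\frac12\int\zeta(|x|)A_\tau(x)\dd x,\qquad A_\tau(x)=\E_\tau\int\lambda^\tau(u,X)\lambda^\tau(u+x,X)\dd u .
\]
Clearly $A_\tau\le Cn$. We show that $A_\tau$ is also Lipschitz. The function $\lambda^\tau(u,X)$ is a constant times $\one_{W_n^+}(u)\prod_{y\in X}(q-\tau\zeta)(|u-y|)$. All partial products are bounded, and each factor has bounded variation in $u$. Therefore
\[
\int|\lambda^\tau(u+v,X)-\lambda^\tau(u,X)|\dd u\le C\big(n+X(W_n^+)\big)|v| .
\]
It follows that $|A_\tau(x)-A_\tau(x')|\le Cn|x-x'|$.

Now $\int\chi_j(r)r^{d-1}\dd r=0$, and the support of $\chi_j$ has length $O(w)$. Integrating along rays, we find
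\[
\Big|\int\chi_j(|x|)A_\tau(x)\dd x\Big|\le Cn\eps w^2 .
\]
This tends to zero because $s<1$. The term $\chi_i\chi_j/q$ vanishes for $i\ne j$ and contributes at most $Cn\eps^2w$ for $i=j$. Hence
\[
\E_0\Big[\Big(\frac1J\sum_jL_j\Big)^2\Big]\le(1+o(1))\big(1+J^{-1}e^{Cn\eps^2w}\big).
\]
Here $n\eps^2w=(a')^{2+1/s}\log n$ and $J\ge c(n/\log n)^{1/(2s+1)}$. For small $a'$ the bound tends to $1$, so $J^{-1}\sum_jL_j\to1$ in $L^1(P_0)$.
\end{proof}

\section{Proof of Corollary~\ref{cor:radius}}\label{sec:pf4}

By \eqref{iso}, the lower bound on $H_n$ is uniform in the radius, and hence so are all previous estimates. Let $I$ be the interval between $r$ and $\hat r$, and put
\[
\Delta=\log\frac{\lambda_{\tilde\theta,\hat r}}{\lambda_{\theta,r}}=(\tilde\theta-\theta)\cdot t\pm\tilde\theta_2N_I .
\]
Comparing the pseudo-likelihoods at $(\tilde\theta,\hat r)$ and $(\theta,r)$ gives
\[
\int_{W_n}\lambda_{\theta,r}(e^\Delta-1-\Delta)\dd u\le S(\Delta)+1 .
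\]
The integrand is non-negative, and it is at least $c\Delta^2$ on $\{N\le1\}$. Consider the points $u$ with no neighbour, with one neighbour closer than $r_-$, and with one neighbour at a distance in $I$. Since $\theta_2,\tilde\theta_2\ge c$, the bounds \eqref{iso} show that the left hand side is w.h.p.\ at least $cn(|\tilde\theta-\theta|^2+|I|)$.

On the right hand side, $S(t)\prec\sqrt n$ and $S(N_I)\prec1+\sqrt{n|I|}$. The latter bound holds simultaneously for all intervals, by Lemma~\ref{lem:mom} on a grid of mesh $1/n$ and monotonicity between grid points. We conclude that $n|I|\prec1$, which is the first claim.

It follows that $\sum_{x\in X\cap W_n}N_I(x,X)\prec1$ and $\int_{W_n}N_Ie^{\kappa(1+N)}\dd u\prec1$. Hence replacing $r$ by $\hat r$ changes $nH_n(\theta')$ and $nD_n(\cdot\,;\theta')$ by $\prec1$, uniformly in $\theta'\in\Theta^+$. It also changes the block residuals of $t$, and those of each $N_{I'}$, by amounts whose absolute values sum to $\prec1$. Consequently, $\hth$ and the vectors $\hat a_{I'}$ change by $\prec1/n$, and $S(N_{I'};\hth)$ changes by $\prec1$, uniformly in $I'$. Since $\sqrt{n|I'|}\ge cn^{b/2}\ge cn^\gamma$ on $\I_n$, Proposition~\ref{prop:red} remains true. So do both theorems.\qed

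\appendix
\section{Results on maxima of random vectors}\label{app}

Parts (a) and (b) below are versions of results of \citet{CCK}. We give a proof because no lower bound on the variances is assumed here. Part (c) uses Nazarov's inequality \citep{naz}: if $Y\in\R^J$ is centred Gaussian with all variances at least $\sigma^2$, then
\[
\P\big(x<\max_jY_j\le x+\eps\big)\le\frac\eps\sigma\big(\sqrt{2\log J}+2\big).
\]
We write $d_L$ for the L\'evy distance between laws. The constant $C$ is absolute.

\begin{lem}\label{lem:gauss}
Let $J\ge2$ and $\beta>0$. For a random vector $y\in\R^J$, put
\[
\tau(y)=\max_j\E|y_j|^3+\E\big[|y|_\infty^3\one\{|y|_\infty>1/\beta\}\big].
\]
\begin{enumerate}
\item[(a)] Let $y_1,\dots,y_m$ be independent and centred, and let $\tilde y_1,\dots,\tilde y_m$ be independent centred Gaussian vectors with the same covariances. Then
\[
d_L\Big(\Big|\sum_ky_k\Big|_\infty,\Big|\sum_k\tilde y_k\Big|_\infty\Big)\le C\Big(\frac{\log J}\beta+\beta^3\sum_k\big(\tau(y_k)+\tau(\tilde y_k)\big)\Big).
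\]
\item[(b)] If $Y\sim N(0,\Sigma)$ and $Y'\sim N(0,\Sigma')$, then
\[
d_L(|Y|_\infty,|Y'|_\infty)\le C\Big(\frac{\log J}\beta+\beta^2\max_{i,j}|\Sigma_{ij}-\Sigma'_{ij}|\Big).
\]
\item[(c)] If $Y\sim N(0,\Sigma)$ and $\max_j\Sigma_{jj}\ge\sigma^2$, then for all $v\in\R$, $\eps\in(0,1)$ and $x\ge1$,
\[
\P(v\le|Y|_\infty\le v+\eps)\le C\sqrt\eps\big(\sqrt{\log J}+x/\sigma\big)+2Je^{-x^2/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth $G:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Put
\[
\Phi(x)=\log\sum_j2\cosh(\beta x_j),\qquad f(x)=G\big(\Phi(x)-\beta v-\log2J\big).
\]
Then $f=1$ if $|x|_\infty\le v$, and $f=0$ if $|x|_\infty\ge v+(1+\log2J)/\beta$. So it suffices to compare expectations of $f$.

Let $p_j(x)=\cosh(\beta x_j)/\sum_i\cosh(\beta x_i)$. The derivatives of $\Phi$ in a direction $y$ are the cumulants of a variable that takes the values $\pm\beta y_j$ with total probability $p_j(x)$. Hence
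\[
|\partial_y^3f(x)|\le C\beta^3\sum_jp_j(x)|y_j|^3,\qquad\sum_{i,j}|\partial_i\partial_jf(x)|\le C\beta^2 .
\]
If $|y|_\infty\le1/\beta$, then $p_j(x+y)\le e^2p_j(x)$. The remainder in the second order Taylor expansion of $f(x+y)$ is therefore at most
\[
C\beta^3\Big(\sum_jp_j(x)|y_j|^3+|y|_\infty^3\one\{|y|_\infty>1/\beta\}\Big).
\]
When $x$ and $y$ are independent, this has mean at most $C\beta^3\tau(y)$. Replacing the $y_k$ by the $\tilde y_k$ one at a time proves (a). Part (b) follows from the identity, for independent $Y$ and $Y'$,
\[
\E f(Y)-\E f(Y')=\frac12\int_0^1\sum_{i,j}(\Sigma_{ij}-\Sigma'_{ij})\,\E\,\partial_i\partial_jf\big(\sqrt u\,Y+\sqrt{1-u}\,Y'\big)\dd u .
\]

For (c), the coordinates with variance below $\eps$ are all at most $x\sqrt\eps$ in absolute value, except with probability $2Je^{-x^2/2}$. If $v>x\sqrt\eps$, apply Nazarov's inequality to the remaining coordinates and their negatives. Otherwise, the event forces the coordinate with the largest variance into $[-2x\sqrt\eps,2x\sqrt\eps]$, which has probability at most $2x\sqrt\eps/\sigma$.
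\end{proof}

\end{document}
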